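\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\def\RR{\mathbb R}
\def\ZZ{\mathbb Z}
\def\1{\mathbf 1}
\def\mcF{\mathcal F}
\def\mcN{\mathcal N}
\def\mcB{\mathcal B}
\def\mcV{\mathcal V}
\def\mcI{\mathcal I}
\def\mcE{\mathcal E}
\def\ttA{\mathtt A}
\def\ttB{\mathtt B}
\def\ttM{\mathtt M}
\def\proj{\widehat{\Pi f}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Tr}{Tr}

\title{Sharp minimax testing of a quadratic functional in random design regression, at every level of smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem of testing whether a nonnegative diagonal quadratic functional of a regression function vanishes, when the design is random. Comminges and Dalalyan found the exact separation constant under conditions which, for a Sobolev ball of smoothness $\bar\sigma$ in dimension $d$, require $\bar\sigma>d/4$. For $\bar\sigma\le d/4$, even the rate of signal detection had remained open. We first prove their theorem for general ellipsoids under weaker assumptions. We then find the rate and the exact constant over anisotropic Sobolev balls of any smoothness. For $\bar\sigma<d/4$, the rate of detection is $n^{-\bar\sigma/d}$, polynomially slower than in white noise. The minimax risk has a Poisson limit in place of the Gaussian one, and the separation constant is the best constant in an inequality of Faber--Krahn type. For $\bar\sigma=d/4$, the constant is characterized by a limit experiment with both a Poisson and a Gaussian component. The results cover composite null hypotheses, such as the irrelevance of a covariate. We also obtain the minimax rate for functionals of arbitrary sign when $\bar\sigma\le d/4$.
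\end{abstract}

\section{Introduction}

\subsection{Problem statement}

The data are $n$ pairs $(x_i,t_i)$ with
\[
x_i=f(t_i)+\xi_i,\qquad i=1,\dots,n .
\]
The points $t_i$ are independent and uniform on $\Delta=[0,1]^d$. The errors $\xi_i$ are i.i.d., independent of the design, centered and of variance one. Given an orthonormal system $\{\varphi_l\}$ in $L_2(\Delta)$ and nonnegative arrays $c=(c_l)$ and $q=(q_l)$, put $\theta_l[f]=\langle f,\varphi_l\rangle$ and
\[
\mcE=\Big\{f=\sum\nolimits_l\theta_l[f]\varphi_l:\ \sum\nolimits_l c_l\theta_l[f]^2\le1\Big\},
\qquad Q[f]=\sum\nolimits_l q_l\theta_l[f]^2 .
\]
For a class $\Sigma\subset\mcE$, we test
\[
\mcF_0=\{f\in\Sigma:Q[f]=0\}\qquad\text{against}\qquad\mcF_1(\rho)=\{f\in\Sigma:|Q[f]|\ge\rho^2\}.
\]
The absolute value matters only in Section~\ref{sec:sign}, where $q$ may change sign. A test $\phi$ is a statistic with values in $[0,1]$. Its risk and the minimax risk are
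\[
\gamma_n(\rho,\phi)=\sup_{f\in\mcF_0}E_f\phi+\sup_{f\in\mcF_1(\rho)}E_f(1-\phi),
\qquad \gamma_n(\rho)=\inf_\phi\gamma_n(\rho,\phi).
\]
This is the framework of \citet{CD}, a paper referred to below as CD.

\subsection{Background on rate- and sharp-optimality}

Fix $\gamma\in(0,1)$. A sequence $r_n$ is a minimax rate if there are constants $0<C'\le C''$ and tests $\phi_n$ such that
\[
\liminf_n\gamma_n(Cr_n)\ge\gamma\ \text{ for all } C<C',\qquad
\limsup_n\gamma_n(Cr_n,\phi_n)\le\gamma\ \text{ for all } C>C''.
\]
When one can take $C'=C''$, this number is the exact separation constant $C^*_\gamma$, and the tests are sharp-optimal. In the classical theory \citep{Erm,IS}, the minimax risk over an ellipsoid behaves like $2\Phi(-u_n(\rho))$, where $\Phi$ is the standard normal c.d.f.\ and $u_n$ is the value of a convex extremal problem. One then speaks of Gaussian asymptotics. We speak of Poisson asymptotics when the limit is the probability that a Poisson variable equals zero.

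\subsection{Overview of the main contributions}

Our first result concerns general ellipsoids. Theorems~1 and~2 of CD establish the exact separation constant under nine conditions [C1]--[C9] and a fourth moment assumption on the noise. We remove [C2], [C5], [C8], [C9] and the moment assumption, and we weaken [C6] and [C7].

The remaining conditions still exclude Sobolev balls of smoothness $\bar\sigma\le d/4$, and our main results show that the conclusion itself fails there. Put $s=\bar\sigma/d$, and let $\delta\in[0,1)$ be the order of $Q$ relative to the smoothness. For example, $\delta=\sum_j\alpha_j/\sigma_j$ when $Q[f]=\|\partial^\alpha f\|_2^2$. There are three regimes.
\begin{center}
\begin{tabular}{llll}
\hline
smoothness & minimax rate & asymptotics & exact constant\\
\hline
$s>1/4$ & $n^{-2s(1-\delta)/(4s+1)}$ & Gaussian, as in CD & Corollary~\ref{cor:gauss}\\
$s=1/4$ & $n^{-(1-\delta)/4}$ & Poisson and Gaussian & Theorem~\ref{thm:crit}\\
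$s<1/4$ & $n^{-s(1-\delta)}$ & Poisson & Corollary~\ref{cor:pois}\\
\hline
\end{tabular}
\end{center}
For instance, consider the detection in Gaussian noise of a centered periodic function with $\|\nabla f\|_2\le1$, in dimension $d\ge5$. We prove that
\begin{equation}\label{eq:H1}
\gamma_n(\rho n^{-1/d})\longrightarrow\exp\big\{-\mathrm v_d\,(j_{d/2-1}\,\rho)^d\big\},
\end{equation}
where $\mathrm v_d$ is the volume of the unit ball and $j_\nu$ is the first positive zero of the Bessel function of order $\nu$.

The reason is that a rough Sobolev ball contains tall spikes supported on a volume $\lambda/n$. The design misses such a spike with probability close to $e^{-\lambda}$, which gives a lower bound. Most of the work lies in the converse: for $s<1/4$ no alternative is harder, even at the level of constants and even when the null hypothesis is infinite-dimensional.

\subsection{Relation to previous work}

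Sharp asymptotics over ellipsoids originate with \citet{Erm}. They were carried over to random design regression by \citet{ISap} for a simple null hypothesis, and by CD for a composite one. Both papers assume that $o(n)$ frequencies are active and impose a bound in some $L_r$ with $r>4$. Later refinements, such as sharp adaptation \citep{JN} or the dependence on prescribed error levels \citep{Kim}, treat Sobolev ellipsoids in the Gaussian sequence model, where the effect studied here is absent. The statistic and weights of our Section~\ref{sec:gen} are those of CD, and so is the Gaussian prior up to a small trimming. Only their analysis is new.

For low smoothness, \citet{GL} obtained the rate $n^{-1/4}$ for classes that are bounded in $L_4$. \citet{GBTa,GBTb} discuss this rate, note that the sum of squared responses attains it, and state that the minimax rate over the Sobolev ball itself is unknown when $\bar\sigma\le d/4$. We know of no later solution. We answer this question for periodic functions and uniform design. For $\bar\sigma<d/4$, the rate is neither $n^{-1/4}$ nor the white noise rate.

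Several of our tools have well-known antecedents. Functions that vanish on the design are a standard source of lower bounds \citep{BZ,KNS}. Exact constants given by extremal problems on Euclidean space occur in sup-norm testing \citep{LT}. Proposition~\ref{prop:split} is in the spirit of concentration-compactness \citep{Lions}, and the sliding window in its proof is a variant of IMS localization \citep{CFKS}. We prove the Sobolev embedding by the method of \citet{CX}. The critical case follows the limit experiment approach of \citet{LeCam}.

\subsection{Organization}

Section~\ref{sec:gen} treats general ellipsoids, and Section~\ref{sec:sob} contains the main results on Sobolev balls. Examples are given in Section~\ref{sec:ex}, and functionals of arbitrary sign are considered in Section~\ref{sec:sign}. Section~\ref{sec:conc} lists the questions left open. All proofs are in the Appendix.

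\section{Minimax testing over general ellipsoids}\label{sec:gen}

\subsection{Additional notation}

The letter $C$ denotes constants that do not depend on $n$, and $|A|$ is the cardinality or the Lebesgue measure of a set $A$. We write $z_*=\Phi^{-1}(1-\gamma/2)$. The operator $\Pi$ is the orthogonal projection onto the closed span of $\{\varphi_l:q_l=0\}$. For a finitely supported array $a$, let
\[
K_a(t,t')=\sum\nolimits_l a_l\varphi_l(t)\varphi_l(t'),\qquad K_ag=\sum\nolimits_l a_l\theta_l[g]\varphi_l,
\]
and define the U-statistic
\[
V_a[g]=\frac1{m(m-1)}\sum_{1\le i\ne j\le m}\big(g(t_i)+\xi_i\big)\big(g(t_j)+\xi_j\big)K_a(t_i,t_j).
\]
We take $m=n$, except when a pilot estimator $\proj$ of $\Pi f$ is used. In that case $m=n-\lfloor\sqrt n\rfloor$, and the pilot is computed from the last $n-m$ observations and lies in the range of $\Pi$. Both $V_a[f]$ and $V_a[f-\proj]$ can be computed from the data.

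Assume that $\mcN(T)=\{l:c_l<Tq_l\}$ is finite for each $T>0$. As in CD, let $T_n$ be a sequence such that the array
\begin{equation}\label{eq:v}
v_l=\frac{(T_nq_l-c_l)_+}{\sum_{k}c_k(T_nq_k-c_k)_+}
\qquad\text{satisfies}\qquad \frac{n\|v\|_2}{\sqrt2}\to2z_* .
\end{equation}
Put $r^*_{n,\gamma}=\langle q,v\rangle^{1/2}$, $w=v/\|v\|_2$, $\mcN=\mcN(T_n)$ and $N=|\mcN|$.

\subsection{Upper and lower bounds}

We keep the numbering of the conditions used in CD.

\begin{theorem}\label{thm:up}
Suppose that the following conditions hold.
\begin{itemize}
\item[] {\bf[C1]} $N\max_{l\in\mcN}q_l^2\le C\sum_{l\in\mcN}(q_l-c_l/T_n)^2$.
\item[] {\bf[C3]} $\sup_t\sum_{l\in\mcN}\varphi_l(t)^2\le CN$.
\item[] {\bf[C4]} $N\to\infty$ and $N=o(n)$.
\item[] {\bf[C6$'$]} $\|\proj-\Pi f\|_4\to0$ in probability, uniformly in $f\in\Sigma$.
\item[] {\bf[C7$'$]} The set $\{f-\Pi f:f\in\Sigma\}$ is relatively compact in $L_4(\Delta)$.
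\end{itemize}
Let $U_n=\binom m2^{1/2}V_w[f-\proj]$. Then the test $\phi_n=\1\{U_n>z_*\}$ satisfies $\gamma_n(r^*_{n,\gamma},\phi_n)\le\gamma+o(1)$.
\end{theorem}

\begin{theorem}\label{thm:low}
Let the noise be Gaussian, and let $\Sigma$ contain $\{f\in\mcE:\Pi f=0,\ \|f\|_r\le L\}$ for some $r<\infty$ and $L>0$. Under {\bf[C1]}, {\bf[C3]} and {\bf[C4]}, we have $\gamma_n(C'r^*_{n,\gamma})\ge\gamma+o(1)$ for every $C'<1$.
\end{theorem}

\begin{remark}
These statements contain Theorems~1 and~2 of CD. Their [C6] is convergence in fourth mean, which implies [C6$'$], and their [C8] implies [C4]. Their [C5] forces the positive $q_l$ to be bounded away from zero, so that $c_l\to\infty$ on the support of $q$. Their [C7] bounds $f-\Pi f$ in some $L_r$ with $r>4$. These last two facts give compactness in $L_2$, and [C7$'$] follows by interpolation.
\end{remark}

\section{Minimax testing over Sobolev balls of any smoothness}\label{sec:sob}

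\subsection{Homogeneous functionals}

From now on $\Delta$ is the torus. The system $\{\varphi_l\}_{l\in\ZZ^d\setminus\{0\}}$ is the real Fourier basis, so that $\{\varphi_l,\varphi_{-l}\}$ consists, up to sign, of $\sqrt2\cos(2\pi l\cdot t)$ and $\sqrt2\sin(2\pi l\cdot t)$. We write $\hat g(l)$ for the complex Fourier coefficients of a function on $\Delta$, and $\hat u$ for the Fourier transform of a function on $\RR^d$, both with kernel $e^{-2\pi i\,\omega\cdot t}$. For $\sigma\in(0,\infty)^d$, set
\[
c(\omega)=\sum_{j=1}^d|2\pi\omega_j|^{2\sigma_j},\qquad
s=\frac{\bar\sigma}d=\Big(\sum_{j=1}^d\frac1{\sigma_j}\Big)^{-1},\qquad
D_\tau=\mathrm{diag}\big(\tau^{s/\sigma_1},\dots,\tau^{s/\sigma_d}\big).
\]
Then $\det D_\tau=\tau$ and $c(D_\tau\omega)=\tau^{2s}c(\omega)$. We take $c_l=c(l)$, $q_l=q(l)$ and $\Sigma=\mcE$, where the function $q:\RR^d\to\RR$ satisfies the following conditions.
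\begin{itemize}
\item[] {\bf[H1]} $q$ is continuous and even, and $q(D_\tau\omega)=\tau^{2s\delta}q(\omega)$ for all $\tau>0$, with $\delta\in[0,1)$.
\item[] {\bf[H2]} $q>0$ almost everywhere.
\end{itemize}
Condition [H1] gives $|q|\le Cc^\delta$. Condition [H2] allows the set $Z=\{l\neq0:q_l=0\}$ to be infinite. We put
\[
\beta=2s(1-\delta),\qquad\text{and, when } s<1/2,\qquad p=\frac2{1-2s}.
\]
The ball $\Sigma$ is bounded in $L_p$ (Lemma~\ref{lem:emb}), and $p\le4$ exactly when $s\le1/4$.

\begin{corollary}\label{cor:gauss}
Let $s>1/4$ and let the noise be Gaussian. Put $J_0=\int(q-c)_+^2$ and $J_1=\int c\,(q-c)_+$. The minimax rate is $n^{-\beta/(4s+1)}$, and
\begin{equation}\label{eq:CG}
C^*_\gamma=(1+J_0/J_1)^{1/2}\,\big(8z_*^2J_1^2/J_0\big)^{\beta/(8s+2)}.
\end{equation}
\end{corollary}

\subsection{Separating the spikes from the rest of the signal}

For a real function $u\in L_2(\RR^d)$, write $I_a[u]=\int a|\hat u|^2$. The constant that governs low smoothness is
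\begin{equation}\label{eq:kappa}
\kappa=\sup\Big\{\frac{I_q[u]}{I_c[u]}:\ u\text{ has bounded support},\ 0<|\{u\ne0\}|\le1,\ I_c[u]<\infty\Big\}.
\end{equation}
It is positive by [H2]. To see that it is finite, note that $\|\hat u\|_\infty\le\|u\|_2$ for such $u$. A centered ball of volume $1/2$ therefore carries at most half of $\int|\hat u|^2$, so $\|u\|_2^2\le CI_c[u]$, while $q\le C(1+c)$. Composing $u$ with $D_\lambda$ shows that, for $u$ of bounded support,
\begin{equation}\label{eq:FK}
|\{u\ne0\}|\le\lambda\quad\Longrightarrow\quad I_q[u]\le\kappa\lambda^\beta I_c[u],
\end{equation}
and that the constant $\kappa\lambda^\beta$ is the best possible.

We rescale frequencies so that a volume $1/n$ of the torus becomes a unit volume. Put $\omega_l=D_n^{-1}l$, and for $g\in L_2(\Delta)$ define a measure $\nu_n[g]$ on $\RR^d$ by
\[
\nu_n[g](a)=n^{2s}\sum_{l\in\ZZ^d}a(\omega_l)|\hat g(l)|^2 .
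\]
For $f\in\Sigma$ we have $\nu_n[f](c)\le1$ and $\nu_n[f](q)=n^\beta Q[f]$. Let $\mcV$ be the set of even, nonnegative, bounded, Riemann integrable functions on $\RR^d$ with bounded support.

\begin{proposition}\label{prop:split}
Let $s<1/2$, $M_n=o(n^{1/p})$ and $f_n\in\Sigma$. Put $A_n=\{|f_n|>3M_n\}$ and $g_n=f_n\1_{A_n^c}$, and suppose that $n|A_n|\to\lambda<\infty$. Then there is a finite measure $\mu$ on $\RR^d$ with
\[
\mu(c)\le1,\qquad\mu(q)\le\kappa\lambda^\beta\mu(c),
\]
such that, along a subsequence and for every $b\in\mcV$,
\begin{equation}\label{eq:split}
\nu_n[f_n](b)=(1+o(1))\,\nu_n[g_n](b)+\mu(b)+o(1).
\end{equation}
\end{proposition}

Truncation need not preserve smoothness, and the sets $A_n$ may be very irregular. The proposition says that the two parts of $f_n$ nevertheless share the smoothness budget additively, and that the tall part obeys \eqref{eq:FK} with the same constant.

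\subsection{Testing procedure and upper bound for $s<1/4$}

Let $s\le1/4$ and $E|\xi_1|^p<\infty$. By Lemma~\ref{lem:emb}, the family $\{|f|^p:f\in\mcF_0\}$ is uniformly integrable. We can therefore fix a sequence $M_n\to\infty$ such that
\begin{equation}\label{eq:M}
M_n=o(n^{1/p}),\qquad nP(|\xi_1|>M_n)+\sup_{f\in\mcF_0}n\,|\{|f|>M_n\}|\to0 .
\end{equation}
Let $\widehat Q_T=V_a[f]$ with $a_l=q_l\1\{l\in\mcN(T)\}$. Our test rejects when one response is very large or when this estimate of $Q[f]$ is large:
\[
\phi_{n,k}=\1\Big\{\max_{i\le n}|x_i|>2M_n\ \text{ or }\ \widehat Q_T>1/T\Big\},\qquad T=kn^\beta .
\]

\begin{theorem}\label{thm:pup}
Let $s<1/4$ and $E|\xi_1|^p<\infty$. For all $k,\rho>0$, the type I error of $\phi_{n,k}$ tends to zero and
\[
\limsup_n\gamma_n(\rho n^{-\beta/2},\phi_{n,k})\le\exp\Big\{-\Big(\frac{(\rho^2-2/k)_+}{\kappa}\Big)^{1/\beta}\Big\}.
\]
\end{theorem}

\subsection{Lower bound}

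\begin{theorem}\label{thm:plow}
Let $s\le1/4$ and let the noise be Gaussian. For every $\rho>0$,
\[
\liminf_n\gamma_n(\rho n^{-\beta/2})\ge\exp\{-(\rho^2/\kappa)^{1/\beta}\}.
\]
\end{theorem}

Letting $k\to\infty$, and using a diagonal argument over rational $\rho$, we obtain the following result.

\begin{corollary}\label{cor:pois}
Let $s<1/4$ and let the noise be Gaussian. For every $\rho>0$,
\[
\gamma_n\big(\rho\,n^{-s(1-\delta)}\big)\longrightarrow\exp\{-(\rho^2/\kappa)^{1/\beta}\}.
\]
The tests $\phi_{n,k_n}$ attain this limit for all $\rho$ if $k_n\to\infty$ slowly enough. The minimax rate is $n^{-s(1-\delta)}$, and $C^*_\gamma=\sqrt\kappa\,\big(\log(1/\gamma)\big)^{s(1-\delta)}$.
\end{corollary}

\subsection{The critical smoothness $s=1/4$}

When $s=1/4$, spikes and diffuse signals are hard to detect at the same rate, and an alternative may contain both. We describe it by the rescaled volume $\lambda$ of the spike and the spectral density $v$ of the diffuse part. Let
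\[
\Theta(\rho)=\Big\{(\lambda,v)\in[0,\infty)\times\mcV:\ \int cv<1,\quad\int qv+\Big(1-\int cv\Big)\kappa\lambda^\beta>\rho^2\Big\}.
\]
Let $W$ be the centered Gaussian process on $\mcV$ with covariance $\frac12\big(\int vv'+\int v\int v'\big)$. The second term has no counterpart in white noise: it comes from the sum of the squared responses. Define
\[
\Gamma(\rho)=\sup\,E\min\Big\{1,\ \sum\nolimits_k\pi_k\exp\Big(W(v_k)-\tfrac12\Var W(v_k)-\lambda_k\Big)\Big\},
\]
where the supremum is over finite families $(\lambda_k,v_k)\in\Theta(\rho)$ and probability weights $(\pi_k)$.

\begin{theorem}\label{thm:crit}
Let $s=1/4$ and let the noise be Gaussian. The function $\Gamma$ is nonincreasing, with $\Gamma(0+)=1$ and $\Gamma(\infty)=0$. For all $0<\rho'<\rho$,
\[
\Gamma(\rho)\le\liminf_n\gamma_n(\rho n^{-\beta/2})\le\limsup_n\gamma_n(\rho n^{-\beta/2})\le\Gamma(\rho').
\]
Hence the minimax rate is $n^{-(1-\delta)/4}$, with no logarithmic factor, and $C^*_\gamma=\sup\{\rho:\Gamma(\rho)\ge\gamma\}$.
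\end{theorem}

\begin{remark}
At $s=1/4$, Theorem~\ref{thm:plow} gives $C^*_\gamma\ge\sqrt\kappa\,(\log(1/\gamma))^{\beta/2}$, whereas \eqref{eq:CG} is of order $(\log(1/\gamma))^{\beta/4}$ as $\gamma\to0$. So Theorem~\ref{thm:up} becomes false if one both relaxes $N=o(n)$ to $N=O(n)$ and replaces compactness by boundedness in [C7$'$].
\end{remark}

\section{Examples}\label{sec:ex}

\subsection{Signal detection}

Here $q\equiv1$ and $\delta=0$, and the rate for $\bar\sigma\le d/4$ is $n^{-\bar\sigma/d}$. If all $\sigma_j$ equal one, then $I_c[u]=\|\nabla u\|_2^2$. By the Faber--Krahn inequality \citep[see][Chapter 3]{Hen}, the supremum \eqref{eq:kappa} is attained by the first Dirichlet eigenfunction of a ball of unit volume. Thus $\kappa^{-1}=\mathrm v_d^{2/d}j_{d/2-1}^2$, which gives \eqref{eq:H1}.

In white noise, adaptation to the smoothness costs an iterated logarithm in the rate \citep{Spok}. Below the critical smoothness, it costs nothing even in the constant.

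\begin{proposition}\label{prop:adapt}
Let $q\equiv1$, $E\xi_1^4<\infty$ and $\phi_n=\1\{\sum_{i\le n}(x_i^2-1)>\sqrt n\log n\}$. For every $\sigma$ with $s<1/4$ and every $\rho>0$,
\[
\limsup_n\gamma_n(\rho n^{-s},\phi_n)\le\exp\{-(\rho^2/\kappa)^{1/(2s)}\}.
\]
\end{proposition}

\subsection{Testing partial derivatives}

The function $q(\omega)=\prod_j|2\pi\omega_j|^{2\alpha_j}$ satisfies [H1] and [H2] with $\delta=\sum_j\alpha_j/\sigma_j$, provided that $\delta<1$. Section~\ref{sec:sob} therefore removes the assumption $\bar\sigma>d/4$ from the problem solved in Proposition~4 of CD. In particular, for isotropic smoothness $1<\sigma\le d/4$, the relevance of a covariate is tested at the rate $n^{-(\sigma-1)/d}$.

\subsection{Testing a direction in a single-index model}

Let $d\ge2$, let all $\sigma_j$ equal $\sigma>1$, and let $q(\omega)=4\pi^2\big(\|\omega\|_2^2-(e\cdot\omega)^2\big)$ for a unit vector $e$. Then [H1] and [H2] hold with $\delta=1/\sigma$, so all three regimes are covered for every $e$. If the line $\RR e$ contains no nonzero lattice point, the positive $q_l$ accumulate at zero by Dirichlet's approximation theorem. Condition [C5] of CD then fails even for large $\sigma$, but Corollary~\ref{cor:gauss} applies.

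\section{Quadratic functionals of arbitrary sign}\label{sec:sign}

Without [H2] we can still determine the rate.

\begin{theorem}\label{thm:sign}
Let $s\le1/4$, and let $q\not\equiv0$ satisfy {\bf[H1]}. Put $\widetilde Q=V_a[f]$ with $a_l=q_l\1\{c_l\le n^{2s}\}$. Then $n^\beta(\widetilde Q-Q[f])$ is bounded in probability, uniformly in $f\in\Sigma$. For Gaussian noise, the minimax rate of testing is $n^{-s(1-\delta)}$.
\end{theorem}

The same rate holds for the two-sample test of equality of Sobolev norms, which Section~4.3 of CD solves for $s>1/4$. For the upper bound, apply $\widetilde Q$ to each sample. For the lower bound, set one of the two signals to zero.

\section{Conclusion and outlook}\label{sec:conc}

For functionals satisfying [H1] and [H2], we have found the rate and the exact separation constant over periodic Sobolev balls of every smoothness. The threshold $d/4$ marks a true transition. Above it the difficulty comes from the noise, and below it from the regions that the design fails to visit.

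Some questions remain open. At the critical smoothness our constant is variational, and we have no closed form for $\Gamma$. Without [H2] we have obtained the rate but not the constant. We have not treated nonuniform designs or domains with a boundary, where the best spike may sit at the boundary and change the constant.

\appendix

\section{Proofs of the results of Section~\ref{sec:gen}}

We use three conventions in all proofs. To bound a supremum over $f$, we take an arbitrary sequence $f_n$ and pass freely to subsequences. When a pilot is used, we condition on it, and so treat it as a deterministic function with $\|\proj-\Pi f_n\|_4\to0$. Lower bounds rest on the standard inequality
\begin{equation}\label{eq:bayes}
\gamma_n(\rho_n)\ge E_0\min(1,\mathcal L_n)-o(1),
\end{equation}
where $\mathcal L_n$ is the likelihood ratio, with respect to $P_0$, of a mixture whose prior gives mass $1-o(1)$ to $\mcF_1(\rho_n)$.

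\subsection{Auxiliary results on quadratic statistics}

In this subsection, $a$ is supported by a set of $N$ indices over which $\sum_l\varphi_l^2\le CN$.

\begin{lemma}\label{lem:var}
If $\|a\|_\infty\le C$, then $EV_a[g]=\sum_la_l\theta_l[g]^2$, $\Var V_a[0]\le CN/n^2$, and
\[
\Var(V_a[g]-V_a[0])\le\frac Cn\big(\|K_ag\|_2^2+\|g\|_4^2\|K_ag\|_4^2\big)+\frac{CN}{n^2}\big(\|g\|_4^2+\|g\|_4^4\big).
\]
Moreover, $\|K_ag\|_4^2\le C\sqrt N\|K_ag\|_2^2$. If $a\ge0$, then $\|K_ag\|_2^2\le C\,EV_a[g]$.
\end{lemma}

\begin{proof}
A U-statistic with symmetric kernel $H$ has variance at most
$\frac4mE\big[E(H\mid t_1,\xi_1)^2\big]+\frac2{m(m-1)}EH^2$.
Write $g_i=g(t_i)$. The kernel of $V_a[g]-V_a[0]$ is $H=(g_1g_2+g_1\xi_2+g_2\xi_1)K_a(t_1,t_2)$. Its conditional mean is $(g_1+\xi_1)K_ag(t_1)$, which gives the expectation and the first term. Next,
$EH^2=\iint(g_1^2g_2^2+g_1^2+g_2^2)K_a^2$.
The bounds $2g_1^2g_2^2\le g_1^4+g_2^4$ and $\int K_a(t,t')^2dt'\le CN$ give the second term. The kernel of $V_a[0]$ is degenerate and has second moment $\|a\|_2^2\le CN$. Finally, $\|K_ag\|_4^2\le\|K_ag\|_\infty\|K_ag\|_2$, and $\|K_ag\|_\infty\le C\sqrt N\|K_ag\|_2$ by the Cauchy--Schwarz inequality. The last claim follows from $a_l^2\le Ca_l$.
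\end{proof}

Let $\|\cdot\|_{\rm op}$ and $\|\cdot\|_F$ be the spectral and Frobenius norms. We use the following central limit theorem.
\begin{itemize}
\item[] {\bf[CLT]} Let $\ttA_n$ be symmetric matrices with $\|\ttA_n\|_{\rm op}\to0$ and $\|\ttA_n\|_F^2\to b$. If the noise is Gaussian, or if $\ttA_n$ has zero diagonal, then $\xi^\top\ttA_n\xi-\Tr\ttA_n$ is asymptotically centered normal with variance $2b$.
\end{itemize}
The Gaussian case follows by diagonalization. The other case is Theorem~5.2 of \citet{dJ}, applied to i.i.d.\ variables with finite variance. We apply [CLT] conditionally on the design, its hypotheses holding in probability. The quadratic form is then asymptotically independent of any event determined by the design.

\begin{lemma}\label{lem:mat}
Let $N\to\infty$, $N=O(n)$ and $\|a\|_\infty\le C/(n\sqrt N)$. Let $\ttB=(K_a(t_i,t_j))_{i,j\le n}$, and let $\ttB^\circ$ be $\ttB$ with its diagonal set to zero. Then $|\ttB_{ij}|\le C\sqrt N/n$ and, in probability,
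\[
\|\ttB^\circ\|_{\rm op}\to0,\qquad\|\ttB^\circ\|_F^2-n^2\|a\|_2^2\to0 .
\]
Suppose also that $a\ge0$ and that the noise is Gaussian. Let $\mathcal L_n^a$ be the likelihood ratio of the prior under which the $\theta_l$ are independent centered normal with variances $a_l$. Then, under $P_0$,
\begin{equation}\label{eq:LR}
\log\mathcal L_n^a=\tfrac12(\xi^\top\ttB\xi-\Tr\ttB)-\tfrac14\|\ttB\|_F^2+o_P(1).
\end{equation}
\end{lemma}

\begin{proof}
We have $|K_a|\le C\sqrt N/n$ and $\int K_a(t,t')^2dt'\le C/n^2$. Hence $E\ttB_{12}^2\ttB_{13}^2\le C/n^4$ and $E\ttB_{12}^4\le CN/n^4$. Sorting closed walks of length four by their number of distinct vertices, we get
\[
E\Tr(\ttB^\circ)^4\le n^4\sum\nolimits_la_l^4+2n^3E\ttB_{12}^2\ttB_{13}^2+n^2E\ttB_{12}^4\le C\Big(\frac1N+\frac1n+\frac N{n^2}\Big)\to0 .
\]
Also, $\|\ttB^\circ\|_F^2$ has mean $n(n-1)\|a\|_2^2$ and variance at most $4n^3E\ttB_{12}^2\ttB_{13}^2+2n^2E\ttB_{12}^4\to0$. This proves the first part, and shows that $\|\ttB\|_{\rm op}=o_P(1)$ and $\|\ttB\|_F=O_P(1)$.

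Given the design, the mixture is the centered normal law with covariance $\mathtt I+\ttB$. If $b_i\ge0$ are the eigenvalues of $\ttB$, then
$2\log\mathcal L_n^a=\sum_i\big[\zeta_i^2b_i/(1+b_i)-\log(1+b_i)\big]$,
where the $\zeta_i$ are the coordinates of $\xi$ in an eigenbasis. This sum equals
$\sum_ib_i(\zeta_i^2-1)-\sum_ib_i^2(\zeta_i^2-\frac12)+O_P(\sum_ib_i^3)$.
Since $\sum_ib_i^3$ and $\sum_ib_i^4$ are $o_P(1)$, we obtain \eqref{eq:LR}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:up}}

Put $b_l=(q_l-c_l/T_n)_+$, an array proportional to $v$. Since $b_l\le q_l$, condition [C1] gives
\begin{equation}\label{eq:flat}
\|w\|_\infty^2\le C/N,\qquad \max_lq_lv_l\le C\langle q,v\rangle/N .
\end{equation}
Let $g=f_n-\proj$, $U_n^0=\binom m2^{1/2}V_w[0]$ and $e_n=EU_n=\binom m2^{1/2}\sum_lw_l\theta_l[f_n]^2$. By Lemma~\ref{lem:mat} and [CLT], $U_n^0$ is asymptotically standard normal. Lemma~\ref{lem:var} with $a=\sqrt Nw$ yields
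\begin{equation}\label{eq:varU}
\Var(U_n-U_n^0)\le C\big[e_n(N^{-1/2}+\|g\|_4^2)+\|g\|_4^2+\|g\|_4^4\big].
\end{equation}
Under the null, $e_n=0$ and $\|g\|_4\to0$, so the type I error tends to $\gamma/2$.

Let $f_n\in\mcF_1(r^*_{n,\gamma})$. As $\langle c,v\rangle=1$,
\[
\sum\nolimits_lb_l\theta_l[f_n]^2\ge Q[f_n]-1/T_n\ge\langle q-c/T_n,v\rangle=\|b\|_2\|v\|_2 .
\]
Therefore $e_n\ge2z_*+o(1)$. The norm $\|g\|_4$ is bounded by [C7$'$]. So if $e_n\to\infty$, the type II error tends to zero by \eqref{eq:varU} and Chebyshev's inequality.

Suppose now that $e_n$ is bounded. For each fixed $T$ we have $\langle q,v\rangle\le1/T+\sum_{l\in\mcN(T)}q_lv_l$, and the last sum tends to zero. Hence $\langle q,v\rangle\to0$, and $\|b\|_2\le\langle q,v\rangle/\|v\|_2=o(n)$. Moreover $T_n\to\infty$, because $N\to\infty$. Thus $nw_l=nb_l/\|b\|_2\to\infty$ for each fixed $l$ with $q_l>0$, which forces $\theta_l[f_n]\to0$. The only possible $L_4$ limit point of $f_n-\Pi f_n$ is then zero, so $\|g\|_4\to0$ by [C7$'$]. Now \eqref{eq:varU} gives $U_n=e_n+U_n^0+o_P(1)$, and the type II error is at most $\Phi(-z_*)+o(1)=\gamma/2+o(1)$. \qed

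\subsection{Proof of Theorem~\ref{thm:low}}

Choose $\tau\in(C'^2,1)$, and take the Gaussian prior with variances $a_l=\tau v_l\1\{c_lv_l\le N^{-1/2}\}$. Since $\langle c,v\rangle=1$, at most $\sqrt N$ indices have been removed. By \eqref{eq:flat}, $\langle q,a\rangle\sim\tau\langle q,v\rangle$ and $\|a\|_2\sim\tau\|v\|_2$.

Under this prior, $\sum_lc_l\theta_l^2$ has mean at most $\tau$ and variance at most $2N^{-1/2}$. The variable $Q[f]$ has mean $\langle q,a\rangle$ and variance at most $C\langle q,v\rangle^2/N$. Each $f(t)$ is centered normal with variance at most $C\sqrt N/n$, so $E\|f\|_r^r\to0$. The prior therefore gives mass $1-o(1)$ to $\mcF_1(C'r^*_{n,\gamma})$.

The diagonal of $\ttB$ contributes at most $CN/n\to0$ to $\|\ttB\|_F^2$. By \eqref{eq:LR} and [CLT], $\log\mathcal L_n^a$ is asymptotically normal with mean $-u^2/2$ and variance $u^2$, where $u=2\tau z_*$. Thus $E_0\min(1,\mathcal L_n^a)\to2\Phi(-\tau z_*)\ge\gamma$, and \eqref{eq:bayes} concludes the proof. \qed

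\section{Proofs of the results of Section~\ref{sec:sob}}

\subsection{Embeddings and the pilot estimator}

For $\mcI\subset\ZZ^d\setminus\{0\}$, let $S_\mcI(T)=\sum_{l\in\mcI,\,c_l\le T}c_l^{-1}$. Let $P_T$ be the projection onto the frequencies with $c_l\le T$. If $f\in\Sigma$ has its spectrum in $\mcI$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:sup}
\|P_Tf\|_\infty^2\le S_\mcI(T).
\end{equation}

\begin{lemma}\label{lem:emb}
Let $s<1/2$. Then $S_\mcI(T)\le CT^{1/(2s)-1}$ for all $\mcI$ and $T$, and $\Sigma$ is bounded in $L_p$. Under {\bf[H1]} and {\bf[H2]}, as $T\to\infty$,
\[
S_Z(T)=o(T^{1/(2s)-1}),\qquad\sup_{f\in\mcF_0}\|f-P_Tf\|_p\to0 .
\]
\end{lemma}

\begin{proof}
There are at most $CT^{1/(2s)}$ nonzero lattice points with $c_l\le T$. Dyadic summation gives the first bound. The points of $Z$ with $c_l\le\tau^{2s}$ correspond to points of the lattice $D_\tau^{-1}\ZZ^d$ in $\{q=0,\ c\le1\}$. This set is compact and has measure zero, so there are $o(\tau)$ such points. Dyadic summation gives the claim on $S_Z$.

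Let $f\in\Sigma$ have its spectrum in $\mcI$, and suppose that $S_\mcI(T)\le BT^{1/(2s)-1}$ for all $T$. For $y>0$, define $T_y$ by $BT_y^{1/(2s)-1}=y^2/4$. By \eqref{eq:sup}, $|P_{T_y}f|\le y/2$, so that $|\{|f|>y\}|\le4y^{-2}\sum_{c_l>T_y}|\hat f(l)|^2$. Since $(\frac1{2s}-1)\frac{p-2}2=1$, integration in $y$ gives
\[
\|f\|_p^p\le4p\sum\nolimits_l|\hat f(l)|^2\int_{\{y:\,T_y<c_l\}}y^{p-3}dy=\frac{4p}{p-2}(4B)^{(p-2)/2}\sum\nolimits_lc_l|\hat f(l)|^2 .
\]
Thus $\Sigma$ is bounded in $L_p$. For $\mcI=\{l\in Z:c_l>T\}$, we may let $B\to0$ as $T\to\infty$, which gives the last claim.
\end{proof}

If $s>1/4$, then $\Sigma$ is bounded in some $L_r$ with $r>4$; when $s\ge1/2$, first decrease the $\sigma_j$. Since $f-P_Tf$ lies in $\Sigma$ and has $L_2$ norm at most $T^{-1/2}$, interpolation gives $\sup_\Sigma\|f-P_Tf\|_4\to0$. So [C7$'$] holds for $s>1/4$.

For every $s\ge1/4$ we now know that $\sup_{\mcF_0}\|f-P_Tf\|_4\to0$. Define
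\begin{equation}\label{eq:pilot}
\proj=\sum_{l\in Z,\ c_l\le\log n}\hat\theta_l\varphi_l,\qquad\hat\theta_l=\frac1{n-m}\sum_{i>m}x_i\varphi_l(t_i).
\end{equation}
The number of terms is at most a power of $\log n$, and each $\hat\theta_l$ is unbiased with variance $O(n^{-1/2})$. As $\Pi f\in\mcF_0$, this pilot satisfies [C6$'$] for all $s\ge1/4$.

\subsection{Proof of Corollary~\ref{cor:gauss}}

For $T=\tau^\beta$ we have $Tq_l-c_l=\tau^{2s}(q-c)(D_\tau^{-1}l)$. The function $(q-c)_+$ is continuous, nonzero and compactly supported. Riemann sums give, as $\tau\to\infty$,
\[
\sum\nolimits_l(Tq_l-c_l)_+^2\sim J_0\tau^{4s+1},\qquad\sum\nolimits_lc_l(Tq_l-c_l)_+\sim J_1\tau^{4s+1}.
\]
Hence \eqref{eq:v} holds with $\tau^{4s+1}=n^2J_0/(8z_*^2J_1^2)$, and $\langle q,v\rangle\sim\tau^{-\beta}(1+J_0/J_1)$. We have $N\asymp\tau$, which is $o(n)$ because $s>1/4$. Also $\max_{\mcN}q_l\le C\tau^{2s\delta}$, which gives [C1], and [C3] holds because the basis is bounded. Conditions [C6$'$] and [C7$'$] were checked above, so Theorems~\ref{thm:up} and~\ref{thm:low} apply. \qed

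\subsection{Proof of Proposition~\ref{prop:split}}

We first transfer \eqref{eq:FK} to the torus, in a form that tolerates a small mass outside the support.

\begin{lemma}\label{lem:FK}
For all $\lambda,\eta>0$ there exist $L$ and $n_0$ with the following property. For every $n\ge n_0$, every real trigonometric polynomial $f$ and every $A\subset\Delta$ with $n|A|\le\lambda$,
\[
\nu_n[f](q)\le\kappa\lambda^\beta\nu_n[f](c)+\eta\,\nu_n[f](1+c)+Ln^{2s}\|f\1_{A^c}\|_2^2 .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: a local inequality.} Let $B_R\subset\RR^d$ be the centered ball of radius $R$. We claim that there is $L=L(\lambda,\eta,R)$ such that
\begin{equation}\label{eq:loc}
I_q[u]\le\kappa\lambda^\beta I_c[u]+\eta I_{1+c}[u]+L\int_{E^c}u^2
\end{equation}
whenever $u$ vanishes outside $B_R$, $I_{1+c}[u]<\infty$ and $|E|\le\lambda$.

If not, there are $u_k$ and $E_k$ violating \eqref{eq:loc} with $L=k$, and we may assume that $I_{1+c}[u_k]=1$. The functions $\hat u_k$ are uniformly bounded and equicontinuous, so a subsequence converges locally uniformly. Since $1+q=o(c)$ at infinity, it follows that $u_k\to u$ in $L_2$ and $I_q[u_k]\to I_q[u]$. Fatou's lemma gives $I_c[u]\le\liminf I_c[u_k]$. Thus $I_q[u]\ge\kappa\lambda^\beta I_c[u]+\eta$. On the other hand, $\int_{E_k^c}u_k^2\le C/k$, so $\int_{E_k^c}u^2\to0$. For every $y>0$,
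\[
|\{|u|>y\}|\le\lambda+y^{-2}\int_{E_k^c}u^2\to\lambda .
\]
Hence $|\{u\ne0\}|\le\lambda$, which contradicts \eqref{eq:FK}.

\emph{Step 2: averaging over translations.} We may assume that $\eta\le1$. Take a real $\chi\in C_c^\infty(B_1)$ with $\|\chi\|_2=1$, and put $\chi_R=R^{-d/2}\chi(\cdot/R)$. Then $k_R=|\hat\chi_R|^2$ is an even, rapidly decreasing approximate identity. Fix $R$ so large that
\begin{equation}\label{eq:conv}
q*k_R\ge q-\eta(1+c),\qquad c*k_R\le c+\eta(1+c).
\end{equation}
The first bound is trivial outside the compact set $\{q\ge\eta(1+c)\}$, and $q*k_R\to q$ uniformly on that set. The second follows from $c(\omega+\omega')\le(1+\eta)c(\omega)+C_\eta c(\omega')$ and $\int ck_R\to0$.

Let $F(y)=n^{s-1/2}f(D_n^{-1}y)$, a periodic function whose period cell $D_n\Delta$ has volume $n$. For $z\in D_n\Delta$, put
\[
u_z(y)=F(y+z)\chi_R(y),\qquad E_z=\{y\in B_R:D_n^{-1}(y+z)\in A+\ZZ^d\}.
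\]
Once all sides of $D_n\Delta$ exceed $2R$, we have $|E_z|\le\lambda$. Moreover,
$\hat u_z(\omega)=n^{s-1/2}\sum_l\hat f(l)e^{2\pi i\omega_l\cdot z}\hat\chi_R(\omega-\omega_l)$.
Parseval's identity in $z$ and Fubini's theorem give, for $a\in\{1,c,q\}$,
\[
\int_{D_n\Delta}I_a[u_z]\,dz=\nu_n[f](a*k_R),\qquad
\int_{D_n\Delta}\int_{E_z^c}u_z(y)^2\,dy\,dz=n^{2s}\|f\1_{A^c}\|_2^2 .
\]
Apply \eqref{eq:loc} to $(u_z,E_z)$, integrate in $z$ and use \eqref{eq:conv}. This proves the lemma with $(3+\kappa\lambda^\beta)\eta$ in place of $\eta$, which suffices.
\end{proof}

We turn to the proposition. Put $h_n=f_n\1_{A_n}$ and $\mu_n=\nu_n[h_n]$. H\"older's inequality and Lemma~\ref{lem:emb} give
\begin{equation}\label{eq:h}
\|h_n\|_2\le C|A_n|^s\le Cn^{-s},\qquad\|h_n\|_1\le C|A_n|^{1/2+s}\le Cn^{-1/2-s}.
\end{equation}
So $\mu_n$ has bounded total mass, and each of its atoms has mass at most $C/n$.

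For an even real function $a$, let $\ttM_a$ be the Fourier multiplier with symbol $l\mapsto a(\omega_l)$, and put $X_n(a)=n^{2s}\langle\ttM_ah_n,g_n\rangle$. If $a\in C_c^\infty(\RR^d)$, Poisson summation shows that $\ttM_a$ is the convolution with a kernel whose $L_1(\Delta)$ norm is at most $\|\hat a\|_1$. As $1/p=1/2-s$, we get for such $a$
\begin{equation}\label{eq:cross}
|X_n(a)|\le Cn^{2s}\|h_n\|_1\|g_n\|_\infty\le CM_nn^{-1/p}\to0 .
\end{equation}

\emph{Tightness.} Let $a_K\in C_c^\infty$ be even, with $0\le a_K\le1$ and $a_K=1$ on $\{c\le K\}$. Since $\|h_n\|_2^2=\langle h_n,f_n\rangle$,
\[
\mu_n(1-a_K)=n^{2s}\langle h_n,f_n-\ttM_{a_K}f_n\rangle+X_n(a_K)\le CK^{-1/2}+o(1).
\]
Thus, along a subsequence, $\mu_n$ converges weakly to a finite measure $\mu$. The lattice $\{\omega_l\}$ has cells of volume $1/n$, so the bound on the atoms shows that $\mu$ has a bounded density. Consequently $\mu_n(b)\to\mu(b)$ for all $b\in\mcV$.

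\emph{Proof of \eqref{eq:split}.} Given $b\in\mcV$ and $\epsilon>0$, choose an even $a\in C_c^\infty$ with $0\le a\le b$ and $\int(b-a)\le\epsilon$. By the Cauchy--Schwarz inequality,
\[
X_n(b-a)^2\le\nu_n[g_n](b)\,\mu_n(b-a)\le(C\epsilon+o(1))\,\nu_n[g_n](b).
\]
Together with \eqref{eq:cross}, this gives $X_n(b)=o(1+\nu_n[g_n](b))$. Since $\nu_n[f_n](b)=\nu_n[g_n](b)+\mu_n(b)+2X_n(b)$, we obtain \eqref{eq:split}. Taking $b=c\1_{[-R,R]^d}$ and letting $R\to\infty$ gives $\mu(c)\le1$.

\emph{The bound on $\mu(q)$.} Apply Lemma~\ref{lem:FK} with some $\lambda'>\lambda$, $f=\ttM_{a_K}h_n$ and $A=A_n$. As $h_n$ vanishes on $A_n^c$, we have $n^{2s}\|f\1_{A_n^c}\|_2^2\le n^{2s}\|f-h_n\|_2^2\le\mu_n(1-a_K)$. In the limit,
\[
\mu(a_K^2q)\le\kappa\lambda'^\beta\mu(c)+\eta\,\mu(1+c)+L\,\mu(1-a_K).
\]
The constant $L$ does not depend on $K$. Let $K\to\infty$, then $\eta\to0$, and finally $\lambda'\downarrow\lambda$. \qed

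\subsection{Proof of Theorem~\ref{thm:pup}}\label{app:pup}

Given $f_n$, define $A_n$, $g_n$ and $h_n$ as above. We may assume that $n|A_n|\to\lambda\in[0,\infty]$. Let $\Omega_n$ be the event that none of $t_1,\dots,t_m$ lies in $A_n$. Then $P(\Omega_n)\to e^{-\lambda}$. By \eqref{eq:M}, $\max_i|\xi_i|\le M_n$ with probability tending to one, and hence
\begin{equation}\label{eq:Omega}
P\Big(\big\{\max_{i\le m}|x_i|\le2M_n\big\}\setminus\Omega_n\Big)\to0 .
\end{equation}
On $\Omega_n$, the first $m$ responses are unchanged if $f_n$ is replaced by $g_n$.

Put $b=q\1\{0<c<kq\}$. This function has bounded support. It belongs to $\mcV$, because the sets $\{0<c=k'q\}$, $k'>0$, are disjoint dilates of one another and so have measure zero. With $a_l=b(\omega_l)$, we have $n^\beta\widehat Q_T=n^{2s}V_a[g_n]$ on $\Omega_n$, and the threshold for this quantity is $1/k$. The mean of $n^{2s}V_a[g_n]$ is $e_n=\nu_n[g_n](b)$. Since $p<4$,
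\[
\|g_n\|_4^4\le(3M_n)^{4-p}\|f_n\|_p^p=o(n^{1-4s}).
\]
Lemma~\ref{lem:var}, with $N\le Cn$, therefore gives
\begin{equation}\label{eq:varP}
\Var\big(n^{2s}V_a[g_n]\big)\le Ce_nn^{2s-1}\big(1+\sqrt n\|g_n\|_4^2\big)+Cn^{4s-1}\big(1+\|g_n\|_4^4\big)=o(1+e_n).
\end{equation}

\emph{Type I error.} If $f_n\in\mcF_0$, then \eqref{eq:M} gives $\lambda=0$ and $P(\max_i|x_i|>2M_n)\to0$. As $b(\omega_l)\hat f_n(l)=0$ for all $l$, we have $e_n=\nu_n[h_n](b)\le C(n|A_n|)^{2s}\to0$. By \eqref{eq:varP}, the test accepts with probability tending to one.

\emph{Type II error.} Let $f_n\in\mcF_1(\rho n^{-\beta/2})$. By \eqref{eq:Omega}, the error is at most $e^{-\lambda}+o(1)$. This is enough if $\kappa\lambda^\beta\ge\rho^2-2/k$. Otherwise, note that $\nu_n[f_n](b)\ge\rho^2-1/k$, because $q-b\le c/k$ away from the origin. Proposition~\ref{prop:split} then gives
\begin{equation}\label{eq:en}
\liminf_ne_n\ge\rho^2-1/k-\kappa\lambda^\beta>1/k .
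\end{equation}
By \eqref{eq:varP}, $P(n^{2s}V_a[g_n]\le1/k)\to0$. With \eqref{eq:Omega}, this shows that the error tends to zero. \qed

\subsection{Proof of Theorem~\ref{thm:plow}}

Let $u$ have bounded support and $I_{1+c}[u]<\infty$. For large $n$, define $u_n(t)=n^{1/2-s}u(D_nt)$ on $[-\frac12,\frac12]^d$ and extend it periodically. Then $n|\{u_n\ne0\}|=|\{u\ne0\}|$ and $\hat u_n(l)=n^{-1/2-s}\hat u(\omega_l)$. We claim that
\begin{equation}\label{eq:riem}
\nu_n[u_n](a)=\frac1n\sum\nolimits_la(\omega_l)|\hat u(\omega_l)|^2\to I_a[u],\qquad a\in\{c,q\}.
\end{equation}
To see this, take $\chi\in C_c^\infty$ equal to one on the support of $u$. Then $\hat u=\hat u*\hat\chi$, so $|\hat u|^2\le C|\hat u|^2*|\hat\chi|$. Also $1+c(\omega')\le C(1+c(\zeta))(1+c(\omega'-\zeta))$, and $\hat\chi$ decreases rapidly. Hence
\[
\sup_{\|\omega'-\omega\|_\infty\le1}(1+c(\omega'))|\hat u(\omega')|^2\le C\int\frac{(1+c(\zeta))|\hat u(\zeta)|^2}{(1+\|\omega-\zeta\|_2)^{d+1}}\,d\zeta .
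\]
The right-hand side is integrable in $\omega$, and $a|\hat u|^2$ is continuous. Dominated convergence, applied to the step functions that define the Riemann sums, proves \eqref{eq:riem}.

Now let $\kappa\lambda^\beta>\rho^2$. Choose $u$ with $|\{u\neq0\}|\le\lambda$, $I_c[u]<1$ and $I_q[u]>\rho^2$. The term $l=0$ in \eqref{eq:riem} is $O(1/n)$, so $f_n=u_n-\hat u_n(0)$ lies in $\mcF_1(\rho n^{-\beta/2})$ for large $n$. The total variation distance between $P_{f_n}$ and $P_{u_n}$ is at most $\sqrt n|\hat u_n(0)|=O(n^{-s})$. The samples generated by $u_n$ and by $0$ coincide when the design avoids $\{u_n\ne0\}$, an event of probability at least $(1-\lambda/n)^n$. So every test has risk at least $e^{-\lambda}-o(1)$. It remains to let $\lambda\downarrow(\rho^2/\kappa)^{1/\beta}$. \qed

\subsection{Proof of Theorem~\ref{thm:crit}}

\paragraph{Properties of $\Gamma$.}
Monotonicity is clear. Taking $v=0$ gives $\Gamma(\rho)\ge\exp\{-(\rho^2/\kappa)^{1/\beta}\}$, so $\Gamma(0+)=1$. We may write $W(v)=(\int v\,d\mathcal W+\zeta\int v)/\sqrt2$, where $\mathcal W$ is a white noise and $\zeta$ is an independent standard normal variable. Bound the minimum in the definition of $\Gamma$ by its first argument on $\{\zeta>y\}$ and by its second elsewhere. This gives
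\[
\Gamma(\rho)\le\Phi(-y)+\sup_{(\lambda,v)\in\Theta(\rho)}e^{-\lambda}\,\Phi\Big(y-\frac1{\sqrt2}\int v\Big).
\]
On $\Theta(\rho)$, H\"older's inequality gives $\rho^2<C(\int v)^{1-\delta}+\kappa\lambda^\beta$. So the supremum tends to zero as $\rho\to\infty$, for every $y$, and $\Gamma(\infty)=0$.

\paragraph{Lower bound.}
Given $(\lambda,v)\in\Theta(\rho)$, choose $u$ of bounded support with
\[
|\{u\ne0\}|\le\lambda,\qquad I_c[u]+\int cv<1,\qquad I_q[u]+\int qv>\rho^2 .
\]
Let $g=\sum_l\theta_l\varphi_l$, where the $\theta_l$ are independent centered normal with variances $a_l=n^{-3/2}v(\omega_l)$. Let $z$ be uniform on $\Delta$ and independent of $g$. The prior is the law of
\[
f=g+u_n(\cdot-z)-\hat u_n(0).
\]
For $b\in\{c,q\}$, the variable $\nu_n[g](b)$ has mean tending to $\int bv$ and variance $O(1/n)$. Given $z$, the cross term in $\nu_n[f](b)$ is centered with variance at most $Cn\cdot n^{-3/2}\|u_n\|_2^2=O(1/n)$. By \eqref{eq:riem}, $f\in\mcF_1(\rho n^{-\beta/2})$ with probability tending to one.

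As before, dropping the constant $\hat u_n(0)$ changes the mixture by $o(1)$ in total variation. The likelihood ratio is then at least $\ell_n\mathcal L_n^a$, where $\ell_n$ is the measure of the set of $z$ such that $u_n(t_i-z)=0$ for all $i$. Put $\lambda_0=|\{u\ne0\}|$. Then $E\ell_n\to e^{-\lambda_0}$. Also $E\ell_n^2\to e^{-2\lambda_0}$, because two independent uniform translates of $\{u_n\ne0\}$ are disjoint with probability tending to one. Hence $\ell_n\to e^{-\lambda_0}\ge e^{-\lambda}$ in probability.

Lemma~\ref{lem:mat} applies with $N\asymp n$. As $v$ is even, every diagonal entry of $\ttB$ equals $\sum_la_l$. Therefore $\|\ttB\|_F^2\to\int v^2+(\int v)^2$ in probability, and the same holds for linear combinations of elements of $\mcV$. By \eqref{eq:LR}, [CLT] and the Cram\'er--Wold device, $\log\mathcal L_n^a$ converges in law to $W(v)-\frac12\Var W(v)$, jointly for any finite family of functions $v$. Mix the corresponding priors with weights $\pi_k$ and apply \eqref{eq:bayes}. Taking the supremum over such mixtures gives the lower bound $\Gamma(\rho)$.

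\paragraph{Upper bound: a test in the limit experiment.}
Fix $\eta\in(0,1)$ with $(1-\eta)(\rho^2-2\eta)>\rho'^2$. Choose $L$ such that a centered normal variable of variance $2$ exceeds $L/2$ with probability at most $\eta$. Choose $R$ such that $q\le\eta c$ outside $[-R,R]^d$. Partition $\mcB=[-R,R]^d\setminus\{0\}$ into symmetric cells $\mcB_1,\dots,\mcB_J$, each equal up to its boundary to a pair of opposite small cubes, on which $c$ and $q$ oscillate by at most $\eta/L$.

Let $G=(G_0,\dots,G_J)$ have independent centered normal entries with variances $2,2|\mcB_1|,\dots,2|\mcB_J|$. For $b\in\RR_+^J$, put
\[
v_b=\sum\nolimits_jb_j\1_{\mcB_j}/|\mcB_j|,\qquad\tilde b=\Big(\sum\nolimits_jb_j,\ b_1,\dots,b_J\Big).
\]
The log-likelihood ratio of $G+\tilde b$ with respect to $G$ is $\frac12G_0\sum_jb_j+\frac12\sum_jb_jG_j/|\mcB_j|$ minus half the variance of this expression. As a process in $b$, it has the law of $W(v_b)-\frac12\Var W(v_b)$. It is also nondecreasing in every coordinate of $G$.

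We claim that there is a coordinatewise nondecreasing Borel function $\psi:\RR^{J+1}\to[0,1]$ such that
\begin{equation}\label{eq:psi}
E\psi(G)+e^{-\lambda}E[1-\psi(G+\tilde b)]\le\Gamma(\rho')\qquad\text{whenever }(\lambda,v_b)\in\Theta(\rho').
\end{equation}
We use the minimax theorem of \citet{Kne}: for a function on a product of two convex sets, affine in each variable and continuous in the first, $\min\sup=\sup\min$ if the first set is compact. The nondecreasing tests form a convex, closed and bounded subset of $L_2$ of the law of $G$, hence a weakly compact one. The second set is that of finitely supported priors on the pairs $(\lambda,b)$ in \eqref{eq:psi}, and the function is the prior average of the left-hand side. For a given prior, consider the test that rejects when the prior average of $e^{-\lambda}$ times the likelihood ratio exceeds one. It is nondecreasing, and its risk is one of the expectations that define $\Gamma(\rho')$. This proves \eqref{eq:psi}. Taking $b=0$ and $\lambda$ large shows also that $E\psi(G)\le\Gamma(\rho')$.

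The function $\psi$ is continuous almost everywhere. Indeed, its restriction to a line with direction $(1,\dots,1)$ has countably many discontinuities, and by monotonicity, continuity along that line implies continuity.

\paragraph{Upper bound: the statistics.}
By Lemma~\ref{lem:emb}, $S_Z(T)=o(T)$. So we can choose $T_n^0$ with $T_n^0/\sqrt n\to\infty$ and $T_n^0S_Z(T_n^0)=o(n)$. Define
\[
a^0_l=\1\{l\in Z,\ c_l\le T_n^0\},\qquad a^j_l=\1\{l\notin Z,\ \omega_l\in\mcB_j\}\quad(1\le j\le J).
\]
Let $P^0=K_{a^0}$, a projection of rank $N_0$. Then $N_0\le T_n^0S_Z(T_n^0)=o(n)$, and $\sup_\Sigma\|P^0f\|_\infty=o(n^{1/4})$ by \eqref{eq:sup}. With the pilot \eqref{eq:pilot}, define $Y=(Y_0,\dots,Y_J)$ by
\[
Y_0=\sqrt n\Big(\frac1m\sum_{i\le m}\big(x_i-\proj(t_i)\big)^2-1-V_{a^0}[f-\proj]\Big),\qquad Y_j=\sqrt n\,V_{a^j}[f-\proj].
\]
Take $M_n$ as in \eqref{eq:M}. The test equals $1$ if $\max_{i\le m}|x_i|>2M_n$ or $Y_0>L/2$, and equals $\psi(Y)$ otherwise.

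Take $f_n\in\Sigma$, use the notation of Appendix~\ref{app:pup}, and suppose that $\lambda<\infty$. Put $r_n=g_n-\proj$, which is bounded in $L_4$. Let $Y'$ be the vector $Y$ with $f_n-\proj$ replaced by $r_n$, so that $Y=Y'$ on $\Omega_n$. As $P^0\proj=\proj$ for large $n$, the mean $e$ of $Y'$ does not depend on the pilot:
\[
e_0=\sqrt n\,\|g_n-P^0g_n\|_2^2,\qquad e_j=\sqrt n\,\|K_{a^j}g_n\|_2^2,\qquad\sum\nolimits_{j\ge1}e_j\le e_0 .
\]
By \eqref{eq:h}, $\|P^0h_n\|_\infty\le N_0\|h_n\|_1=o(n^{1/4})$ and $\|P^0h_n\|_2^2=O(n^{-1/2})$. Hence $\|P^0h_n\|_4\to0$. Writing
\[
P^0r_n=(P^0f_n-\Pi f_n)+(\Pi f_n-\proj)-P^0h_n,
\]
we deduce from Lemma~\ref{lem:emb} that $\|P^0r_n\|_4\to0$. Lemma~\ref{lem:var} then gives $n\Var V_{a^0}[r_n]\to0$. The average of squares in $Y_0'$ has variance $O(1/n)$, so
\begin{equation}\label{eq:Y0}
Y_0'=e_0+O_P(1).
\end{equation}

Suppose in addition that $e_0$ is bounded. Since $\|g_n-P^0g_n\|_\infty\le3M_n+\|P^0f_n\|_\infty+\|P^0h_n\|_\infty=o(n^{1/4})$, we have
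\[
\|g_n-P^0g_n\|_4^4\le o(\sqrt n)\,e_0/\sqrt n\to0 .
\]
As $r_n=(g_n-P^0g_n)+P^0r_n$, it follows that $\|r_n\|_4\to0$. Lemma~\ref{lem:var} now gives $n\Var(V_{a^j}[r_n]-V_{a^j}[0])\to0$ for $j\ge1$. Also $\Var\big(r_n(t_1)^2+2r_n(t_1)\xi_1\big)\to0$. Thus $Y'-e$ differs by $o_P(1)$ from
\[
\sqrt n\,\Big(\frac1m\sum_{i\le m}(\xi_i^2-1),\ V_{a^1}[0],\dots,V_{a^J}[0]\Big).
\]
A linear combination of these entries, with coefficients $\alpha_0,\dots,\alpha_J$, is a centered quadratic form in $\xi$. We have $\|a^j\|_2^2/n\to|\mcB_j|$, since only $o(n)$ of the relevant frequencies lie in $Z$. By Lemma~\ref{lem:mat}, the matrix of the form has spectral norm tending to zero and squared Frobenius norm tending to $\alpha_0^2+\sum_j\alpha_j^2|\mcB_j|$. By [CLT],
\begin{equation}\label{eq:Y}
Y'-e\text{ converges in law to }G\text{ and is asymptotically independent of }\Omega_n .
\end{equation}

\paragraph{Upper bound: the errors.}
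Under the null, $\lambda=0$ and $e_0\le2\sqrt n\,(1/T_n^0+\|h_n\|_2^2)\to0$. By \eqref{eq:M} and \eqref{eq:Y}, the type I error is at most $E\psi(G)+\eta+o(1)$.

Under the alternative, we may assume that $e_j\to b_j\in[0,\infty]$ for $0\le j\le J$. If $\lambda=\infty$ or $b_0=\infty$, the error tends to zero by \eqref{eq:Omega} and \eqref{eq:Y0}. If $L<b_0<\infty$, it is at most $\eta+o(1)$ by \eqref{eq:Y}.

There remains the case $\lambda<\infty$ and $b_0\le L$. Put $b=(b_1,\dots,b_J)$ and $\vartheta=\mu(c)$, with $\mu$ given by Proposition~\ref{prop:split}. Apply \eqref{eq:split} to $c\1_{[-R',R']^d}$ and let $R'\to\infty$; then apply it to $q\1_{\mcB}$. We obtain
\[
\limsup_n\nu_n[g_n](c\1_{\mcB})\le1-\vartheta,\qquad
\liminf_n\nu_n[g_n](q\1_{\mcB})\ge\rho^2-\eta-\vartheta\kappa\lambda^\beta .
\]
Frequencies in $Z$ do not contribute to the second quantity, and $\sum_{j\ge1}b_j\le L$. The bound on the oscillations therefore gives
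\[
\int cv_b\le1-\vartheta+\eta,\qquad\int qv_b\ge\rho^2-2\eta-\vartheta\kappa\lambda^\beta .
\]
Put $b'=(1-\eta)b$. Then $1-\int cv_{b'}>(1-\eta)\vartheta$, and the choice of $\eta$ shows that $(\lambda,v_{b'})\in\Theta(\rho')$. Moreover $(b_0,b)\ge\tilde b'$ coordinatewise. By \eqref{eq:Omega}, \eqref{eq:Y}, the monotonicity of $\psi$ and \eqref{eq:psi}, the upper limit of the type II error is at most
\[
e^{-\lambda}E[1-\psi(G+\tilde b')]\le\Gamma(\rho')-E\psi(G).
\]
In all cases the total risk is at most $\Gamma(\rho')+2\eta+o(1)$, and $\eta$ is arbitrarily small. This proves the upper bound. A diagonal choice among these tests, with $\rho\downarrow C^*_\gamma$, is sharp-optimal. \qed

\section{Proofs of the results of Sections~\ref{sec:ex} and~\ref{sec:sign}}

\subsection{Proof of Proposition~\ref{prop:adapt}}

Let $R_n=\sum_if_n(t_i)^2$. Conditioning on the design gives $\sum_i(x_i^2-1)=R_n+O_P(\sqrt{R_n}+\sqrt n)$. In particular, the type I error tends to zero. Take $M_n=n^{1/p}/\log n$, so that $M_n^2/(\sqrt n\log n)\to\infty$. Then the type II error is at most $P(R_n<M_n^2)+o(1)$.

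We use the notation of Appendix~\ref{app:pup}. Since $\{R_n<M_n^2\}\subset\Omega_n$, the error is at most $e^{-\lambda}+o(1)$, which is enough if $\kappa\lambda^{2s}\ge\rho^2$. Otherwise, \eqref{eq:en} with $k$ large gives $\liminf n^{2s}\|g_n\|_2^2>0$. The sum $\sum_ig_n(t_i)^2\le R_n$ then has a mean $E_n$ with $E_n/M_n^2\to\infty$, and its variance is at most $9M_n^2E_n$. Hence $P(R_n<M_n^2)\to0$. \qed

\subsection{Proof of Theorem~\ref{thm:sign}}

Fix $y\ge1$. For $f\in\Sigma$, put $A=\{|f|>yn^{1/p}\}$, $h=f\1_A$ and $g=f-h$. Then $n|A|\le Cy^{-p}$, so $h$ satisfies \eqref{eq:h}. Let $b_l=q(\omega_l)\1\{c(\omega_l)\le1\}$ for $l\neq0$, a bounded array with $O(n)$ nonzero entries. With probability at least $1-Cy^{-p}$ the design avoids $A$, and then $n^\beta\widetilde Q=n^{2s}V_b[g]$.

The function $K_bf$ belongs to a fixed multiple of $\Sigma$. By Lemma~\ref{lem:emb}, \eqref{eq:sup} and \eqref{eq:h},
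\[
\|K_bf\|_p\le C,\qquad\|K_bf\|_\infty+\|K_bh\|_\infty\le Cn^{1/p},\qquad\|K_bh\|_2\le Cn^{-s}.
\]
Hence $\|g\|_4^4+\|K_bg\|_4^4\le C_yn^{1-4s}$, and Lemma~\ref{lem:var} gives $\Var V_b[g]\le C_yn^{-4s}$. For the mean, we have
\[
|EV_b[g]-\langle K_bf,f\rangle|\le2\|K_bf\|_\infty\|h\|_1+C\|h\|_2^2\le Cn^{-2s},
\]
and $|n^{2s}\langle K_bf,f\rangle-n^\beta Q[f]|\le\nu_n[f](|q|\1\{c>1\})\le C$. Since $y$ is arbitrary, $n^\beta(\widetilde Q-Q[f])$ is uniformly bounded in probability. The test $\1\{n^\beta|\widetilde Q|>\rho^2/2\}$ therefore has risk at most $\gamma$ against $\mcF_1(\rho n^{-\beta/2})$ when $\rho$ is large.

For the lower bound, choose $\omega_0$ with $q(\omega_0)\ne0$. A real Schwartz function whose Fourier transform is supported near $\pm\omega_0$ has $I_q\ne0$. By density, so does some real $u\in C_c^\infty$. After dilation and normalization, $|\{u\ne0\}|\le\log(1/\gamma)$ and $I_c[u]<1$. The two-point argument in the proof of Theorem~\ref{thm:plow} does not use [H2]. It gives $\liminf_n\gamma_n(\rho n^{-\beta/2})\ge\gamma$ whenever $\rho^2<|I_q[u]|$. \qed

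\end{document}
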